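\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newenvironment{proof}{\vspace{3pt}\textsc{Proof:}\quad }
                       {\hfill \hbox{q.e.d.}\vspace{3pt}}

\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\AA{\mathbf{A}}
\def\JJ{\mathbf{J}}
\def\sub{\subseteq}
\def\overlap{\between}
\def\comp{\succ}

\title{The Galois connection between closure and interior\\
by means of dual operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short intuitionistic proof of the Galois connection between closure
and interior operators due to Ciraulo and Sambin. Every operator on subsets
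has a dual, defined without negation. Written in terms of duals, the theorem
becomes a cycle of three one-line implications.
\end{abstract}

\bigskip

With classical logic, every monotone operator $\O$ on the subsets of a set has
a dual $-\O-$, where $-$ is complement, and duality exchanges closure
operators with interior operators.

Ciraulo and Sambin \cite{cs} found what remains of this with intuitionistic
logic. For each interior operator $\J$ there is a greatest closure operator
$\AA(\J)$ \emph{compatible} with it, for each closure operator $\A$ there is a
greatest compatible interior operator $\JJ(\A)$, and
$$\A\sub\AA(\J)\quad\Longleftrightarrow\quad
\A\textrm{ is compatible with }\J
\quad\Longleftrightarrow\quad\J\sub\JJ(\A)\,.$$
They treat the two equivalences separately. Each companion is obtained as a
join of compatible operators and is afterwards described by a formula. The
argument rests on lemmas about the behaviour of compatibility under joins,
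composition and passage to smaller operators. Another route to $\JJ(\A)$ is
offered by the representation theorem of Ciraulo and Vickers
\cite[Theorem 2.3]{cv}, which matches the interior operators compatible with
$\A$ with suplattices of homomorphisms into the truth values.

Our proof needs neither those lemmas nor a representation. We keep the
classical idea of a dual and only change its definition. For the new dual
$\A^*$, the three conditions above are
$$\J\sub\A^*,\qquad\J\sub\A^*\J,\qquad\J\sub(\A^*)^\circ,$$
where $(\A^*)^\circ$ is the greatest interior operator below $\A^*$. Their
equivalence no longer has anything to do with compatibility: it holds, and is
immediate, for any monotone operator in place of $\A^*$.

The plan is borrowed from another subject. Katsumata, Rivas and Uustalu
\cite{kru} define the dual of an endofunctor and observe that dualization is
adjoint to itself. They show that the dual of a comonad is a monad, whereas
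the dual of a monad must be replaced by its Sweedler dual in order to get a
comonad. Our $\O^*$ and $(\A^*)^\circ$ are the analogues of these two duals for
operators on subsets, although no result of \cite{kru} is used. The operation
$(\ )^\circ$ is the usual greatest fixed point construction \cite{tarski}. Its
use in this context goes back to Martin-L\"of and Sambin, as reported in
\cite{cs}; see also \cite{hh}. What we contribute is the reduction of the
theorem to these two ingredients.

Duals are introduced in section~\ref{section duals} and the theorem is proved
in section~\ref{section Galois}. Section~\ref{section counterexamples} is not
needed for the proof. It recovers the result of \cite{cs} that each of the
identities $\AA\JJ(\A)=\A$ and $\JJ\AA(\J)=\J$ amounts to the law of excluded
middle, and it shows that the same is true of $\JJ(\A)=\A^*$. As in the
corresponding parts of \cite{cs}, we reason intuitionistically and
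impredicatively, with no choice principle.

\section{Operators on subsets and their duals}\label{section duals}

Fix a set $S$; the letters $U,V,W,Z$ range over its subsets. An
\emph{operator} is a map from subsets of $S$ to subsets of $S$. Juxtaposition
denotes application and composition, $id$ is the identity, and $\O\sub\P$
means that $\O U\sub\P U$ for all $U$. An operator $\O$ is \emph{monotone} if
$U\sub V$ implies $\O U\sub\O V$, and \emph{idempotent} if $\O\O=\O$. A
monotone idempotent operator $\O$ is a \emph{saturation} (closure operator) if
$id\sub\O$, and a \emph{reduction} (interior operator) if $\O\sub id$.

Following Sambin \cite{sambin}, $U\overlap V$ says that $U\cap V$ has an
element. The operator $\O$ is \emph{compatible} with $\P$, in symbols
$\O\comp\P$, if
$$\O U\overlap\P V\ \Longrightarrow\ U\overlap\P V
\qquad\textrm{for all }U,V.$$

\begin{definition}
The \emph{dual} of an operator $\O$ is the operator
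$$\O^*V\ \stackrel{def}{=}\
\{a\in S\ |\ (\forall U)(a\in\O U\Rightarrow U\overlap V)\}\,.$$
\end{definition}

Clearly $\O^*$ is monotone, whatever $\O$ is.\footnote{When $\A$ presents a
locale, $\A^*S$ is the familiar set of positive elements, those all of whose
covers are inhabited \cite{johnstone}.}

\begin{lemma}\label{lemma dual}
For all operators $\O$ and $\P$:
\begin{enumerate}
\item each of $\P\sub\O^*$ and $\O\sub\P^*$ is equivalent to
$(\forall U,V)(\O U\overlap\P V\Rightarrow U\overlap V)$;
\item $\P\sub\O^*\P$ is equivalent to $\O\comp\P$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definitions of $\O^*$ and $\overlap$,
\begin{equation}\label{eq rule}
Z\sub\O^*W\quad\Longleftrightarrow\quad
(\forall U)(\O U\overlap Z\Rightarrow U\overlap W)\,.
\end{equation}
For 1, take $Z=\P V$ and $W=V$, and note that the resulting condition is
symmetric in $\O$ and $\P$. For 2, take $Z=W=\P V$.
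\end{proof}

\section{The Galois connection from duality}\label{section Galois}

\subsection{The saturation $\AA(\J)$}

\begin{lemma}\label{lemma saturation}
The dual of a reduction $\J$ is a saturation.
\end{lemma}
\begin{proof}
We use item 1 of lemma~\ref{lemma dual}. Since $U\overlap\J V$ implies
$U\overlap V$, we have $id\sub\J^*$. Since $\J^*\sub\J^*$, the operators
$\J^*$ and $\J$ can be cancelled from the two sides of an overlap. Hence
$$\J^*\J^*U\overlap\J\J V\ \Longrightarrow\ \J^*U\overlap\J V\
\Longrightarrow\ U\overlap V\,.$$
As $\J\J=\J$, this says that $\J^*\J^*\sub\J^*$. The opposite inclusion
follows from $id\sub\J^*$.
\end{proof}

So we put $\AA(\J)\stackrel{def}{=}\J^*$.

\subsection{The reduction $\JJ(\A)$}

For a monotone operator $\M$, let
\begin{equation}\label{eq circ}
\M^\circ V\ \stackrel{def}{=}\ \bigcup\{Z\sub V\ |\ Z\sub\M Z\}\,.
\end{equation}

\begin{lemma}\label{lemma cycle}
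The operator $\M^\circ$ is a reduction and, for every reduction $\J$,
$$\J\sub\M\quad\Longleftrightarrow\quad\J\sub\M\J
\quad\Longleftrightarrow\quad\J\sub\M^\circ.$$
\end{lemma}
\begin{proof}
Plainly $\M^\circ$ is monotone and contained in $id$. It is idempotent because
every $Z$ in the union (\ref{eq circ}) is contained in $\M^\circ V$, and so
occurs also in the union defining $\M^\circ\M^\circ V$. Now:
\begin{itemize}
\item[] if $\J\sub\M$, then $\J=\J\J\sub\M\J$;
\item[] if $\J\sub\M\J$, then $\J V$ is one of the $Z$ in (\ref{eq circ}), so
$\J\sub\M^\circ$;
\item[] if $\J\sub\M^\circ$, then $\J\sub\M$, since $Z\sub\M Z\sub\M V$ for
each $Z$ in (\ref{eq circ}).
\end{itemize}
This closes the cycle.
\end{proof}

So we put $\JJ(\A)\stackrel{def}{=}(\A^*)^\circ$.

\subsection{The theorem of Ciraulo and Sambin}

\begin{proposition}\label{prop Galois}
For every saturation $\A$ and every reduction $\J$ on $S$,
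$$\A\sub\AA(\J)\quad\Longleftrightarrow\quad\A\comp\J
\quad\Longleftrightarrow\quad\J\sub\JJ(\A)\,.$$
Thus $\AA(\J)$ is the greatest saturation compatible with $\J$, $\JJ(\A)$ is
the greatest reduction compatible with $\A$, and the maps $\AA$ and $\JJ$ form
an antitone Galois connection.
\end{proposition}
\begin{proof}
By lemma~\ref{lemma dual}, the three conditions are those of
lemma~\ref{lemma cycle} for $\M=\A^*$. By lemmas~\ref{lemma saturation}
and~\ref{lemma cycle}, $\AA(\J)$ is a saturation and $\JJ(\A)$ is a reduction.
The cases $\A=\AA(\J)$ and $\J=\JJ(\A)$ of the equivalences then give
$\AA(\J)\comp\J$ and $\A\comp\JJ(\A)$, and the second assertion follows.
\end{proof}

The proof is complete. It used no property of $\A$, so the equivalences hold
for an arbitrary operator $\A$. The next two remarks read off the other
descriptions of $\AA$ and $\JJ$ given in \cite{cs}.

\begin{remark}\rm
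In the definition of $a\in\J^*U$ one may replace $V\overlap U$ with
$\J V\overlap U$, because $\J\J V=\J V\sub V$. Also, by (\ref{eq rule}),
$Z\sub\A^*Z$ says that $\A U\overlap Z$ implies $U\overlap Z$ for all $U$; in
the language of \cite{cs}, $Z$ \emph{splits} $\A$. Therefore
\begin{eqnarray*}
a\in\AA(\J)U & \Longleftrightarrow &
(\forall V)(a\in\J V\Rightarrow U\overlap\J V)\,,\\
a\in\JJ(\A)V & \Longleftrightarrow &
(\exists Z)(a\in Z\sub V\ \&\ Z\textrm{ splits }\A)\,.
\end{eqnarray*}
\end{remark}

\begin{remark}\label{remark classical}\rm
Assume classical logic and let $\O$ be monotone. Then $a\notin\O^*V$ iff
$a\in\O U$ for some $U\sub-V$, iff $a\in\O(-V)$. So $\O^*=-\O-$. In particular
the dual of a saturation $\A$ is already a reduction, and
lemma~\ref{lemma cycle} gives $(\A^*)^\circ=\A^*$. Hence $\AA(\J)=-\J-$ and
$\JJ(\A)=-\A-$, and the maps $\AA$ and $\JJ$ are mutually inverse.
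\end{remark}

\section{Three counterexamples}\label{section counterexamples}

Each statement considered in this section follows from the law of excluded
middle (LEM) by remark~\ref{remark classical}, so only the converses need
proof. Let $\bot$ and $\top$ be the constant operators with values $\emptyset$
and $S$. The definition of the dual gives $\bot^*=\top$ and, on testing with
singletons, $id^*=id$. Hence $\AA(\bot)=\top$ and $\JJ(id)=id$. For a
proposition $p$, we write $\{a\ |\ p\}$ for $\{x\in S\ |\ x=a\ \&\ p\}$.

\subsection{A saturation need not be recovered from its companion}

The statement and the saturation are from \cite{cs}; we verify them by
computing the dual.

\begin{proposition}
LEM holds if and only if $\AA\JJ(\A)=\A$ for every saturation $\A$ on every
set.
\end{proposition}
\begin{proof}
It is enough to derive $p$ from $\neg\neg p$. On $S=\{0\}$ consider the
saturation $\A U=U\cup\{0\ |\ p\}$. If $0\in\A^*V$, then $0\notin\A\emptyset$,
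that is $\neg p$, which is absurd. So $\A^*=\bot$, whence $\JJ(\A)=\bot$ and
$\AA\JJ(\A)=\top$. The identity now gives $0\in\A\emptyset$, that is $p$.
\end{proof}

\subsection{A reduction need not be recovered from its companion}

This statement too is from \cite{cs}. In place of the example used there, we
take the interior operator of a two-point space found later by Ciraulo
\cite{ciraulo}, together with his argument that all its subsets are closed.

\begin{proposition}
LEM holds if and only if $\JJ\AA(\J)=\J$ for every reduction $\J$ on every
set.
\end{proposition}
\begin{proof}
Given $p$, let $S=\{0,1\}$, $P=\{x\in S\ |\ p\}$ and
$$\J V=\{x\in V\ |\ p\vee(P\sub V)\}\,.$$
This operator is monotone and contained in $id$. It is idempotent because
$\J V=V$ as soon as $\J V$ has an element.

Let $a\in\J^*U$. From $a\in\J(\{a\}\cup P)$ we get
$(\{a\}\cup P)\overlap U$, so either $a\in U$ or $p$. In the second case
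$a\in\J\{a\}$, and again $a\in U$. Thus $\J^*=id$ and $\JJ\AA(\J)=id$. The
identity now gives $0\in\J\{0\}$, that is, $p$ or $P\sub\{0\}$. The latter
implies $\neg p$.
\end{proof}

\subsection{The dual of a saturation need not be a reduction}

Finally, the operation $(\ )^\circ$ cannot be omitted from the definition of
$\JJ(\A)$.

\begin{proposition}
LEM holds if and only if $\JJ(\A)=\A^*$ for every saturation $\A$ on every
set.
\end{proposition}
\begin{proof}
Given $p$, let $S=\{0,1,2\}$ and
$$\A U=U\cup\{0\ |\ p\}\cup\{2\ |\ (0\in U\vee p)\ \&\ 1\in U\}\,.$$
This is the least $W\supseteq U$ such that $p\Rightarrow0\in W$ and
$\{0,1\}\sub W\Rightarrow2\in W$, so $\A$ is a saturation. Put
$V=\{0,2\}\cup\{1\ |\ p\}$. If $2\in\A U$, then $2\in U$, or $0\in U$, or both
$p$ and $1\in U$. In each case $U\overlap V$, and hence $2\in\A^*V$.

If $\A^*=\JJ(\A)$, then $\A^*$ is idempotent and so $2\in\A^*\A^*V$. As
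$2\in\A\{0,1\}$, we obtain $\{0,1\}\overlap\A^*V$. If $0\in\A^*V$, then
$0\notin\A\emptyset$, that is $\neg p$. If $1\in\A^*V$, then $1\in\A\{1\}$
gives $1\in V$, that is $p$.
\end{proof}

\end{document}
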